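\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Relativistic Boltzmann equation]
{\rm A short proof of global existence for the relativistic Boltzmann
equation in the Robertson-Walker spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbs}{\mathbb S}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of H.~Lee: in an expanding, spatially flat
Robertson-Walker spacetime, the relativistic Boltzmann equation with an angular
cutoff has global classical solutions with a Gaussian bound for small data.
We differentiate along Lorentz boosts of the two incoming momenta, keeping the
angular parameter fixed. One representation of the post-collisional momenta then
suffices, and the scattering kernel is never differentiated. We also estimate the
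term caused by the dependence of the cutoff on the momentum, which the original
argument leaves out.
\end{abstract}

\maketitle

\section{Introduction}
A spatially flat Robertson-Walker (RW) spacetime has the metric
\[
ds^2=-dt^2+R^2(t)(dx^2+dy^2+dz^2).
\]
For a given scale factor $R$ which grows fast enough, Lee \cite[Theorem 3.1]{L}
obtained small global classical solutions of the spatially homogeneous Boltzmann
equation, with a Gaussian bound in the covariant momentum. He used the small data
method of Illner and Shinbrot \cite{IS} and an angular cutoff modelled on that of
Strain \cite{S10}. The purpose of this paper is to simplify the proof.

Most of the work in \cite{L} concerns momentum derivatives. Following Guo and Strain
\cite{GS12}, two representations of the post-collisional momenta are differentiated
term by term, and the domain is split into three regions so that one of the two
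estimates applies in each. Two simplifications of this technique have since been
found for other kernels. Lee and Nungesser \cite{LN} introduced a third
representation, whose derivatives can be estimated everywhere. Cao and Li
\cite[Theorem 1.2]{CL} used the Carleman representation to prove a chain rule for
the boost fields $v^0\partial_{v^i}$, for kernels depending on the relative momentum
and the scattering angle. Lee, Lee and Nungesser \cite{LLN} applied this rule to hard
interactions in an $L^1$ setting. The chain rule does not apply to the
operator of \cite{L}, since neither its kernel nor its cutoff is Lorentz invariant.

We also use boosts, and \cite{CL} is the closest earlier work in this respect. We need
no invariance of the operator, however. The boost serves only as a change of the
integration variable, with the angular parameter held fixed. This freezes the relative
momentum, and hence the kernel. The post-collisional momenta then vary only through
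the total momentum, and their derivative is the single formula \eqref{Dv} below.
The cutoff, which was introduced to control the weight, also bounds this derivative.
What remains is a contraction argument. No result of the papers above is used in the proofs.

In \cite{L} the kernel is differentiated only through the relative momentum, although
the cutoff set also moves with the momentum. We include the resulting term. For a
smooth cutoff this takes a few lines. For a sharp cutoff it is a boundary integral,
and Section \ref{Sec boundary} is needed only for this additional term.

The next two subsections recall the equation. Section \ref{Sec prelim} contains the
assumptions and two elementary lemmas, and the theorem is proved in Section \ref{Sec global}.

\subsection{The Boltzmann equation}
The particles have unit mass. We write the distribution function as $f(t,v)$, where
$v=R^2p\in\bbr^3$ is the covariant momentum. For two momenta $v$ and $u$ put
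\begin{gather*}
v^0=\sqrt{1+R^{-2}|v|^2},\quad n=v+u,\quad n^0=v^0+u^0,\quad
g=\sqrt{R^{-2}|v-u|^2-(v^0-u^0)^2},\\
s=4+g^2=(n^0)^2-R^{-2}|n|^2=2+2v^0u^0-2R^{-2}v\cdot u,\quad
v_\phi=\frac{g\sqrt s}{v^0u^0}.
\end{gather*}
The Boltzmann equation is
\begin{equation}\label{boltzmann}
\partial_tf=R^{-3}Q(f,f),\qquad
Q(f_1,f_2)(v)=\int_{\bbr^3}\int_{\bbs^2}v_\phi\,\sigma(g,\omega)\,\chi(\xi)\,F\,d\omega\,du,
\end{equation}
where
\[
F=f_1(v')f_2(u')-f_1(v)f_2(u),\qquad \xi=\frac{|v-u|^2|n\times\omega|^2}{2R^2s}.
\]
The scattering kernel $\sigma$ and the cutoff $\chi$ are specified in Section
\ref{Sec assumptions}. Note that $Q$ depends on $t$ through $R$.

\subsection{Post-collisional momenta}
The momenta after a collision are
\begin{equation}\label{post}
v'=\frac n2+\frac{Rg}2\Omega,\qquad u'=\frac n2-\frac{Rg}2\Omega.
\end{equation}
Two choices of $\Omega$ appear in \cite{L}, adapted from \cite{GS93} and \cite{S11}
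respectively:
\[
\Omega_R=\frac{n^0\omega}{\sqrt{(n^0)^2-R^{-2}(n\cdot\omega)^2}},\qquad
\Omega_{RS}=\omega+\left(\frac{n^0}{\sqrt s}-1\right)\frac{(n\cdot\omega)n}{|n|^2}.
\]
We fix either one and never pass to the other. Both are treated below, so that the
theorem covers both forms of the equation.

\section{Preliminaries}\label{Sec prelim}

\subsection{Change of variables}
Let $z=n/(R\sqrt s)$ and $z^0=n^0/\sqrt s=\sqrt{1+|z|^2}$. Then $\Omega$ is a smooth
function of $z$ and $\omega$ alone:
\begin{equation}\label{Omega}
\Omega_R=\frac{z^0\omega}{\sqrt{1+|z\times\omega|^2}},\qquad
\Omega_{RS}=\omega+\frac{(z\cdot\omega)z}{1+z^0},\qquad\text{and}\qquad
\xi=\tfrac12|v-u|^2|z\times\omega|^2.
\end{equation}
We also put $\eta=\frac12|v-u|^2|z|^2$, so that $\xi=\eta(1-\mu^2)$ with
$\mu=\omega\cdot z/|z|$.

For $h\in\bbr^3$, the Lorentz boost of the four-vector $(Rv^0,v)$ has spatial part
\[
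\Lambda_hv=v+Rv^0h+\frac{(h\cdot v)h}{1+\sqrt{1+|h|^2}}.
\]
The map $(v,u)\mapsto(\Lambda_hv,\Lambda_hu)$ preserves $g$ and $s$, and $\Lambda_h$
preserves the measure $du/u^0$. The derivative of this map with respect to $h^i$ at
$h=0$ is the vector field $Rv^0D_i$, where
\[
D_i=\partial_{v^i}+\frac{u^0}{v^0}\partial_{u^i}.
\]
In particular $D_ig=D_is=0$.

\subsection{Main assumptions}\label{Sec assumptions}
We make the following assumptions.
\medskip

\noindent{\bf Scale factor.} As in \cite{L}, $R(0)=1$, $R'\geq0$ and $R(t)\to\infty$.
\medskip

\noindent{\bf Weight function.} For functions of $v$ we set
\[
\|f\|_0=\sup_ve^{|v|^2}|f(v)|,\qquad
\|f\|_1=\max\Big\{\|f\|_0,\ \max_i\|\partial_{v^i}f\|_0\Big\}.
\]
The differentiable functions with $\|f\|_1<\infty$ form a Banach space $X$. The norm
of \cite{L} is $\sup_{\tau\leq t}\|f(\tau)\|_1$.
\medskip

\noindent{\bf Scattering kernel.} The function $\sigma$ is measurable, continuous in
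$g>0$, and satisfies
\[
0\leq\sigma(g,\omega)\leq A(1+g^{-b}),\qquad 0\leq b<4.
\]
We write $\beta=\max\{b-1,0\}<3$.
\medskip

\noindent{\bf Cutoff.} Fix $B>0$ and let $\bbs^2_R=\{\omega\in\bbs^2:\xi\leq B\}$.
Either $\chi=\mathbf 1_{[0,B]}$ (\emph{sharp cutoff}), or $\chi$ is $C^1$,
$0\leq\chi\leq1$ and $\chi=0$ on $[B,\infty)$ (\emph{smooth cutoff}).
\medskip

These assumptions contain those of \cite{L}, where $b<3$, a bound on $\partial_g\sigma$
is required, and the kernel is supported in $\bbs^2_R$. Indeed, such a kernel is
unchanged by the sharp cutoff. We display the cutoff as a separate factor because a
function of $g$ and $\omega$ alone cannot be supported in $\bbs^2_R$ for all $v$ and
$u$ unless it vanishes: take $v-u=Rg\omega$ and $n\perp\omega$ with $|n|$ large.

Constants $C$ depend only on $A$, $b$, $B$ and $\chi$, unless stated otherwise. Since
$R\geq1$, we have $u^0\leq1+|u|$.

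\subsection{Basic lemmas}
The first lemma is a variant of standard inequalities, see \cite{GS93,L}.

\begin{lemma}\label{Lem basic}
We have
\begin{gather}
R|v^0-u^0|\leq|v-u|\leq Rgz^0,\qquad z^0\leq u^0+\tfrac12|v-u|,\label{basic}\\
v_\phi\,\sigma(g,\omega)\leq CR^\beta(u^0)^3\big(1+|v-u|^{-\beta}\big).\label{kernel}
\end{gather}
\end{lemma}
\begin{proof}
The identity $R(v^0-u^0)=(v-u)\cdot z/z^0$ gives the first inequality, and also
\[
R^2g^2\geq|v-u|^2\left(1-\frac{|z|^2}{(z^0)^2}\right)=\frac{|v-u|^2}{(z^0)^2}.
\]
The bound on $z^0$ follows from $z^0\leq n^0/2$ and the first inequality. Next,
$1+R^{-2}|v||u|\leq v^0u^0$ gives $s\leq4v^0u^0$. Hence
$v_\phi\leq4g/\sqrt s\leq\min\{4,2g\}$ and $v_\phi\sigma\leq C(1+g^{-\beta})$.
Finally, $g^{-1}\leq Ru^0(1+|v-u|^{-1})$ by \eqref{basic}.
\end{proof}

\begin{lemma}\label{Lem D}
For $\omega\in\bbs^2_R$ we have
\[
|D_iv'|+|D_iu'|\leq C(u^0)^2,\qquad |D_i\xi|\leq C\frac{|v-u|z^0}{Rv^0}.
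\]
\end{lemma}
\begin{proof}
Let $e_i$ be the $i$th unit vector. Since $D_in=n^0e_i/v^0$ and $D_ig=D_is=0$, we have
$D_iz=z^0e_i/(Rv^0)$ and
\begin{equation}\label{Dv}
D_iv'=\frac{n^0}{2v^0}\left(e_i+\frac g{\sqrt s}\,\partial_{z^i}\Omega\right),
\end{equation}
and the same with a minus sign for $u'$. Here $n^0/(2v^0)\leq u^0$ and $g\leq\sqrt s$.
By \eqref{Omega} we have $|\partial_{z^i}\Omega_{RS}|\leq3$. By \eqref{basic} and the
cutoff condition $|v-u||z\times\omega|\leq\sqrt{2B}$,
\[
|\partial_{z^i}\Omega_R|\leq1+\frac{z^0|z\times\omega|}{(1+|z\times\omega|^2)^{3/2}}
\leq1+u^0+\tfrac12|v-u||z\times\omega|\leq Cu^0.
\]
This proves the first estimate. For the second,
$|D_i(v-u)|=|v^0-u^0|/v^0\leq|v-u|/(Rv^0)$, so that
\[
|D_i\xi|\leq\frac{|v-u|^2|z\times\omega|\,(|z\times\omega|+z^0)}{Rv^0}
\leq2\sqrt{2B}\,\frac{|v-u|z^0}{Rv^0}.\qedhere
\]
\end{proof}

\section{Global existence}\label{Sec global}
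We show that $Q$ is a bounded bilinear map on $X$ with norm at most $CR^\beta$.
The theorem then follows from the contraction principle.

\subsection{Weight function}
The following is Lemma 3.1 of \cite{L}, with a shorter proof.

\begin{lemma}\label{Lem weight}
For $\omega\in\bbs^2_R$ we have $|v|^2+|u|^2-|v'|^2-|u'|^2\leq B$.
\end{lemma}
\begin{proof}
By \eqref{Omega}, $|\Omega_{RS}|^2=1+(z\cdot\omega)^2\geq|\Omega_R|^2
=(z^0)^2/(1+|z\times\omega|^2)$. Hence \eqref{post} and \eqref{basic} give
\[
|v'-u'|^2=R^2g^2|\Omega|^2\geq\frac{|v-u|^2}{1+|z\times\omega|^2}\geq|v-u|^2-2\xi.
\]
Since $v'+u'=v+u$, the quantity to be estimated equals $\frac12(|v-u|^2-|v'-u'|^2)$.
\end{proof}

\subsection{Pointwise estimates}
Lemmas \ref{Lem D} and \ref{Lem weight} show that on $\bbs^2_R$
\begin{equation}\label{F}
|F|\leq C\|f_1\|_0\|f_2\|_0\,e^{-|v|^2-|u|^2},\qquad
|D_iF|\leq C(u^0)^2\|f_1\|_1\|f_2\|_1\,e^{-|v|^2-|u|^2}.
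\end{equation}
Since $\beta<3$, \eqref{kernel} gives
\begin{equation}\label{integral}
\iint v_\phi\,\sigma(g,\omega)\,(u^0)^2e^{-|u|^2}d\omega\,du\leq CR^\beta.
\end{equation}
Therefore, for either cutoff,
\begin{equation}\label{Q0}
\|Q(f_1,f_2)\|_0\leq CR^\beta\|f_1\|_0\|f_2\|_0.
\end{equation}

\begin{lemma}\label{Lem smooth}
Let the cutoff be smooth and $f_1,f_2\in X$. Then $Q=Q(f_1,f_2)$ belongs to $X$, and
\begin{equation}\label{Q1}
\|Q(f_1,f_2)\|_1\leq CR^\beta\|f_1\|_1\|f_2\|_1.
\end{equation}
\end{lemma}
\begin{proof}
Fix $t$ and $v$. Evaluate $v^0Q$ at $\Lambda_hv$ and substitute $\Lambda_hu$ for $u$:
\[
(v^0Q)(\Lambda_hv)=\iint g\sqrt s\,\sigma(g,\omega)\,
\big[\chi(\xi)F\big](\Lambda_hv,\Lambda_hu,\omega)\,d\omega\,\frac{du}{u^0}.
\]
Only the bracket depends on $h$. For $|h|\leq1$, the $h$-derivatives of $v'$, $u'$ and
$\xi$ grow at most polynomially in $u$, because $g$ and $s$ are constant. Moreover
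$|\Lambda_hu|\geq(|u|-R)/3$. By Lemma \ref{Lem weight}, the $h$-gradient of the bracket
is therefore $O(e^{-|u|^2/20})$, with a constant independent of $h$, $u$ and $\omega$.
So we may differentiate under the integral. The map $h\mapsto\Lambda_hv$ has
derivative $Rv^0$ times the identity at $h=0$. Hence $Q$ is differentiable at $v$, and
\begin{equation}\label{DQ}
\partial_{v^i}Q=-\frac{v^i}{(Rv^0)^2}Q
+\iint v_\phi\,\sigma\,\chi(\xi)\,D_iF\,d\omega\,du
+\iint v_\phi\,\sigma\,\chi'(\xi)\,F\,D_i\xi\,d\omega\,du.
\end{equation}
The first two terms obey the required bound by \eqref{F}--\eqref{Q0}.

In the third term, $z^0\leq1+|z|$ and $|v-u|\leq2Rv^0u^0$, so Lemma \ref{Lem D} gives
$|D_i\xi|\leq C(u^0+\sqrt\eta)$. The set $\bbs^2_R=\{1-\mu^2\leq B/\eta\}$ has area at
most $4\pi\min\{1,B/\eta\}$. Thus $\int_{\bbs^2_R}|D_i\xi|\,d\omega\leq Cu^0$, and
\eqref{kernel} and \eqref{F} complete the proof.
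\end{proof}

\subsection{The boundary of the cutoff set}\label{Sec boundary}
For the sharp cutoff, the last term of \eqref{DQ} becomes an integral over $\xi=B$.
This is the term which is absent from \cite{L}. A reader interested in smooth cutoffs
may go directly to Section \ref{Sec proof}.

Throughout this part $B/2\leq\lambda\leq B$. Where $\eta>\lambda$, we have
$|v-u|^2|v+u|^2>2\lambda R^2s\geq4B$. As $|v-u|$ and $|v+u|$ differ by at most $2|u|$,
it follows that
\begin{equation}\label{away}
|v\pm u|^{-1}\leq C(1+|u|)\quad\text{where}\quad\eta>\lambda.
\end{equation}

\begin{lemma}\label{Lem W}
Let $W=e^{-|u|^2/2}|n|^{-1}(\eta-\lambda)^{-1/2}$ where $\eta>\lambda$, and $W=0$
elsewhere. Then $\int W\,du\leq C$. Moreover, $\int W^{4/3}du$ is bounded uniformly in
$\lambda$ and locally uniformly in $v$.
\end{lemma}
\begin{proof}
Write $r=|u|$, and let $\theta$ be $1/2$ or $2/3$. For $r\geq|v|$ we have
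$r\partial_r\log|v\pm u|^2\geq1$ and $r\partial_rs\leq2v^0u^0-2R^{-2}v\cdot u\leq s$.
Hence $r\partial_r\eta\geq\eta$, and along each ray
\[
\int_{r\geq|v|,\ \eta>\lambda}(\eta-\lambda)^{-\theta}\,\frac{dr}r
\leq\int_\lambda^\infty(\eta-\lambda)^{-\theta}\,\frac{d\eta}\eta\leq C.
\]
Together with \eqref{away}, this bounds both integrals over $r\geq|v|$.

For $r\leq|v|$ we use the coordinates $r$ and $x=v\cdot u$, in which
$du=2\pi|v|^{-1}r\,dr\,dx$. The quantity $P=2R^2s(\eta-\lambda)$ is quadratic in $x$:
\[
P=\varphi-(2x-\lambda)^2,\qquad
\varphi=(|v|^2+r^2)^2+\lambda^2-4\lambda R^2(1+v^0u^0).
\]
Where $P>0$ we have $2\lambda R^2s\leq|v-u|^2|n|^2\leq4|v|^2|n|^2$, so
\[
W\leq C|v|e^{-r^2/2}P^{-1/2},\qquad\text{while}\qquad
\int_{P>0}P^{-\theta}dx\leq C|\varphi|^{1/2-\theta}.
\]
Taking $\theta=1/2$ proves the first claim. Taking $\theta=2/3$ reduces the second to
a bound for $\int_0^{|v|}|\varphi|^{-1/6}r\,dr$. This bound holds because $\varphi$ has
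second derivative at least $2$ as a function of $r^2$, so that $|\varphi|<\delta$ only
on a set of $r^2$ of measure at most $C\sqrt\delta$.
\end{proof}

\begin{lemma}\label{Lem sharp}
Lemma \ref{Lem smooth} also holds for the sharp cutoff.
\end{lemma}
\begin{proof}
Fix $t$. Take nonincreasing smooth cutoffs $\chi_k$ equal to $1$ on $[0,B-B/(2k)]$, and
let $Q_k$ be the corresponding operators. Let $\psi$ be the azimuth of $\omega$ about
$z$, so that $d\omega=d\mu\,d\psi$. On each hemisphere we replace the variable $\mu$
by $\lambda=\xi$. The last term of \eqref{DQ} becomes
$\int\chi_k'(\lambda)J(v,\lambda)\,d\lambda$, where
\[
J(v,\lambda)=\sum_{\mu=\pm\sqrt{1-\lambda/\eta}}\ \int_{\eta>\lambda}\int_0^{2\pi}
\frac{v_\phi\,\sigma(g,\omega)\,F\,D_i\xi}{2\sqrt{\eta(\eta-\lambda)}}\,d\psi\,du.
\]
Lemma \ref{Lem D} gives $|D_i\xi|/\sqrt\eta\leq Cn^0/(v^0|n|)\leq Cu^0/|n|$. By
\eqref{kernel}, \eqref{F} and \eqref{away}, the integrand is thus bounded by
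\begin{equation}\label{J}
CR^\beta\|f_1\|_0\|f_2\|_0\,e^{-|v|^2-|u|^2/4}\,W.
\end{equation}
Lemma \ref{Lem W} now gives $\|J(\cdot,\lambda)\|_0\leq CR^\beta\|f_1\|_0\|f_2\|_0$.

We claim that $J$ is continuous. By \eqref{J} and Lemma \ref{Lem W}, the integrands are
uniformly integrable with uniformly small tails when $v$ is bounded. By Vitali's
theorem it suffices that they depend continuously on $(v,\lambda)$ locally in measure.
The set $\{u:\eta=\lambda\}$ is null, so this is clear for every factor except
$\sigma$, which is only measurable in $\omega$. For that factor we note that
$(u,\psi)\mapsto(g,\omega)$ is a submersion almost everywhere. Indeed, $\nabla_ug\neq0$
for $u\neq v$. Rotating $\omega$ about $n$, or $u$ and $\omega$ together about $v$,
preserves $g$ and $\xi$, and moves $\omega$ in the directions $n\times\omega$ and
$v\times\omega$. These are independent unless $v,u,\omega$ are coplanar, and if $v=0$
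all rotations are available. Near a point of submersion, the images of Lebesgue measure
have uniformly bounded densities for nearby $(v,\lambda)$. There $\sigma$ can be
replaced by a continuous function with a uniformly small error in $L^1$, and the claim
follows.

Now let $k\to\infty$ in \eqref{DQ}. If $\chi_k(\xi)\neq\chi(\xi)$, then $\mu^2$ lies in
an interval of length at most $1/k$, so $\omega$ lies in a set of area at most
$Ck^{-1/2}$. Hence $Q_k\to Q$ uniformly, and the first two terms of \eqref{DQ} converge
uniformly to the same expressions for the sharp cutoff. The last term converges locally
uniformly to $-J(v,B)$. Therefore $Q$ is differentiable and satisfies \eqref{Q1}.
\end{proof}

\subsection{Global existence}\label{Sec proof}
By a classical solution we mean a differentiable function $f(t,v)$, with $\partial_tf$
continuous, which satisfies \eqref{boltzmann} at every point.

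\begin{theorem}\label{Thm}
Let $R$, $\sigma$ and $\chi$ be as in Section \ref{Sec assumptions}, let $\Omega$ be
$\Omega_R$ or $\Omega_{RS}$, and suppose that
\[
\int_0^\infty\big(R^{-3}+R^{b-4}\big)\,dt<\infty.
\]
If $\varepsilon>0$ is small enough, then for every differentiable $f_0\geq0$ with
$\|f_0\|_1<\varepsilon$ the equation \eqref{boltzmann} has a global nonnegative
classical solution with $f(0)=f_0$ and
\[
\sup_{t\geq0}\|f(t)\|_1\leq2\varepsilon.
\]
It is the only solution with these data for which $\|f(t)\|_0$ is locally bounded in $t$.
\end{theorem}
\begin{proof}
The function $a=R^{\beta-3}=\max\{R^{-3},R^{b-4}\}$ is integrable. Let $Y$ be the Banach
space of bounded continuous maps $[0,\infty)\to X$. For $f_1,f_2\in Y$ put
\[
\Gamma(f_1,f_2)(t,v)=\int_0^tR^{-3}Q(f_1,f_2)(\tau,v)\,d\tau.
\]
The integrand is continuous in $\tau$ by \eqref{kernel}, \eqref{F} and dominated
convergence; for the sharp cutoff, note that $\{\omega:\xi=B\}$ is null. By \eqref{Q1}
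we may differentiate in $v$ under the integral, and
\begin{equation}\label{Gamma}
\|\Gamma(f_1,f_2)(t)-\Gamma(f_1,f_2)(t')\|_1
\leq C\|f_1\|_Y\|f_2\|_Y\int_{t'}^ta\,d\tau,\qquad t'\leq t.
\end{equation}
So $\Gamma$ is a bilinear map on $Y$ of norm at most $M=C\int_0^\infty a\,dt$. If
$8M\varepsilon\leq1$, then $f\mapsto f_0+\Gamma(f,f)$ is a contraction of the closed
ball of radius $2\varepsilon$ in $Y$. For its fixed point,
$\partial_tf=R^{-3}Q(f,f)$ is continuous in $t$ and Lipschitz in $v$, uniformly in $t$.
Hence $f$ is a classical solution.

If $\tilde f$ is another solution, then on any bounded time interval \eqref{Q0} shows
that $N(t)=\sup_{\tau\leq t}\|f(\tau)-\tilde f(\tau)\|_0$ satisfies
\begin{equation}\label{gronwall}
N(t)\leq C'\int_0^taN\,d\tau
\end{equation}
for some constant $C'$. So $N=0$ by Gr\"onwall's inequality.

To prove nonnegativity, define $N$ in the same way with $\tilde f=\max\{f,0\}$. Suppose
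that $f(t,v)<0$, and let $t_1<t$ be the last time at which $f(t_1,v)=0$. On $[t_1,t]$
we have $\tilde f(\tau,v)=0$, hence $Q(\tilde f,\tilde f)(\tau,v)\geq0$. By \eqref{Q0},
\[
-f(t,v)\leq\int_{t_1}^tR^{-3}\big(Q(\tilde f,\tilde f)-Q(f,f)\big)(\tau,v)\,d\tau
\leq C\varepsilon e^{-|v|^2}\int_0^taN\,d\tau.
\]
Thus \eqref{gronwall} holds again, and $f=\tilde f\geq0$.
\end{proof}

\subsection{Discussions}
In the original momentum variable, Theorem \ref{Thm} gives
$0\leq f\leq2\varepsilon e^{-R^4(t)|p|^2}$, which is the asymptotic behaviour stated in
\cite{L}. By \eqref{Gamma}, the solution also has a limit $f_\infty\in X$, with
\[
\|f(t)-f_\infty\|_1\leq C\varepsilon^2\int_t^\infty R^{\beta-3}\,d\tau.
\]

If $f_1$ and $f_2$ are $C^1$, then the right side of \eqref{DQ} is continuous in $v$,
by dominated convergence in the variable $u-v$. This persists under the locally
uniform limit in Lemma \ref{Lem sharp}. The contraction therefore preserves the closed
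subspace $X\cap C^1$, and $C^1$ data give $C^1$ solutions.

\end{document}
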